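# 2-Coherence Suffices for Presentable Stable ∞-Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ∞-category carries infinitely many coherence laws, and it is a long-standing problem to find finitely many that imply the rest. We solve this problem for presentable stable ∞-categories. Following Chen, we consider *univalent 2-coherent wild categories*, whose coherence data stop at Mac Lane's pentagon. We prove that every such category that is stable and well generated underlies a presentable stable ∞-category. This ∞-category is already determined by its objects, morphisms and composition, and exact coproduct-preserving wild functors lift as well. As a consequence, the space of compactly generated stable ∞-categories is obtained by splitting an idempotent on a type of finitely coherent structures, which answers a question of Shulman in the simplicial model. The main tool is a Yoneda lemma with no naturality condition.

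## 1. Introduction

### 1.1. Finite axioms for stable homotopy theory

Of any structure defined by an infinite tower of coherence laws, one may ask

<p align="center"><i>Does a finite part of the tower determine the whole?</i></p>

In general it does not, as Stasheff's $A_n$-spaces show [Sta63]. For stable ∞-categories the question is the *enhancement problem*. A triangulated category has finitely many axioms, but it may have no enhancement [MSS07] or several [RSV26]. Positive results concern particular classes, such as derived categories of abelian categories [CNS21].

One may try to keep more of the tower, as in Antieau's proposal of stable $n$-categories [Ant18]. However, Rizzardo and Van den Bergh construct, for every large $n$, a pretriangulated $A_n$-category over a field whose homotopy category has no dg enhancement [RV20]. They also construct $A_n$-functors that do not lift to $A_\infty$-functors.

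### 1.2. Finite coherence in homotopy type theory

The question is pressing in homotopy type theory [HoTT], where identity types supply all coherences for invertible morphisms but nothing comparable is known for noninvertible ones [KS23, Alt26]. One therefore works with *wild categories*, which have arbitrary types of morphisms and only finitely many laws [CK18].

Chen [Che25] shows that wild categories with triangle and pentagon coherators support a good theory of pullbacks, with no truncation hypothesis. If the category is also *univalent*, then its pullbacks are unique up to a contractible choice. He applies this to internal models of type theory.

For idempotents the question has a positive answer. One coherence law suffices to split an idempotent, although that law may have to be replaced along the way. This is due to Lurie for ∞-categories and to Shulman for type theory [Shu16]. Shulman then obtains the type of fully coherent idempotents by splitting an idempotent on the type of partially coherent ones. He concludes by asking whether any other fully coherent structure can be obtained in this way.

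### 1.3. Contributions

Chen's pullbacks allow Lurie's definition of stability to be stated for univalent 2-coherent wild categories (Section 2). We prove that no further coherence is needed.

1. **Existence.** Every well generated stable wild category has the same objects, morphisms, composition, identities, associator and unitors as a presentable stable ∞-category (Theorem 4.2.2).
2. **Uniqueness.** A presentable stable ∞-category is determined by its space of objects, its spaces of morphisms, its identities and its composition map (Corollary 4.3.2).
3. **Functors.** Every exact, coproduct-preserving, coherent wild functor between such categories lifts to an ∞-functor. The lift is determined by its effect on the space of objects (Theorem 4.4.1).
4. **Classification.** There is a closed type of homotopy type theory, obtained by splitting an idempotent, whose interpretation is the space of compactly generated stable ∞-categories (Theorem 5.1.2).

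We know of no earlier finite list of axioms with properties 1 and 2. The difference from [RV20] is univalence. The objects now form a space, which records the automorphism groups with all their coherences, and in the stable case these groups determine everything else.

Precisely, we construct a space $B$ and a family of objects $(P_b)_{b:B}$ such that

$$\mathcal C(y,z)\;\simeq\;\prod_{b:B}\big(\mathcal C(P_b,y)_0\to\mathcal C(P_b,z)_0\big),$$

where the subscript $0$ denotes the component of the zero morphism (Section 3 and Theorem 4.3.1). The right side involves no naturality condition, and its composition is strictly associative.

Several ingredients are borrowed. The use of 2-coherence and univalence to obtain limits in families is Chen's. The acyclicity argument of §3.1 adapts the swindles of Mather, Wagoner, and de la Harpe and McDuff [Mat71, Wag72, HM83]. The vanishing theorem of §3.3 was suggested by work on the stable homology of affine and general linear groups [Qui76, DM94, Sco00], although we use none of those results. The passage from generators to the whole category in §4.2 follows the theory of well generated categories [Nee01, Kra01, Por10].

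### 1.4. Assumptions and conventions

**Logical setting.** We work in the simplicial model of type theory [KL21], in ZFC with enough inaccessible cardinals. Thus types are spaces, and we use classical homotopy theory freely. We do not claim that the proofs can be carried out inside type theory.

**Families.** A construction is made *in families* if it is a dependent function of its parameters, that is, continuous in them. Properties such as being an equivalence can be checked one point at a time.

**∞-categories.** Our references are [HTT] and [HA]. Bold letters denote locally small $(\infty,1)$-categories, and $\mathcal S$ is the ∞-category of small spaces. "Small" means essentially small.

## 2. Stable Wild Categories

### 2.1. Wild categories and enhancements

**Definition 2.1.1** (Wild categories [Che25, §2]). A *wild category* $\mathcal C$ has a space $\mathcal C_0$ of objects, a family of small spaces $\mathcal C(x,y)$, composition, identities, and families of paths

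$$\alpha:(hg)f=h(gf),\qquad \lambda:\mathrm{id}\circ f=f,\qquad \rho:f\circ\mathrm{id}=f.$$

It is *2-coherent* if it also has families of fillers for Mac Lane's triangle and pentagon.

The *homotopy category* $h\mathcal C$ has hom-sets $[x,y]=\pi_0\mathcal C(x,y)$. We call a morphism *invertible* if it is so in $h\mathcal C$. The wild category is *univalent* if the canonical map $(x=y)\to\mathcal C(x,y)$ is an equivalence onto the invertible morphisms.

If $\mathcal C$ is 2-coherent, the fundamental groupoids of its hom-spaces form a bicategory $h_2\mathcal C$. The other two unit triangles then commute as well [Che25, §2.2]. We use univalence mostly in the following form.

> **(U)** A family of invertible morphisms $a(t)\to a'(t)$ is induced by a homotopy between the maps $a,a':W\to\mathcal C_0$.

**Definition 2.1.2** (Wild functors). A *wild functor* $T$ consists of maps on objects and on hom-spaces, with families of paths $T\mathrm{id}=\mathrm{id}$ and $T(gf)=Tg\circ Tf$. The latter family is the *compositor*. The functor is *coherent* if these paths satisfy, in families, the associativity and unit axioms of a pseudofunctor. It is an *equivalence* if its maps on objects and on hom-spaces are equivalences.

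A wild functor between univalent wild categories that is an equivalence on hom-spaces is an embedding on objects.

**Examples 2.1.3.** An ∞-category $\mathbf C$ has an underlying univalent 2-coherent wild category $w\mathbf C$, whose space of objects is the core of $\mathbf C$. It is read off from the complete Segal space of $\mathbf C$ in degrees at most 4 [CK18, Theorem 4.9]. Every ∞-functor induces a coherent wild functor.

The complete Segal space of $\mathcal S$ is the nerve of the strict category of types and functions in the universe (compare [Ste23]). So for a space $B$, the wild category $w(\mathcal S^B)$ consists of families over $B$ and fiberwise maps, with trivial associator and coherators.

**Definition 2.1.4** (Enhancements). An *enhancement* of $\mathcal C$ is an ∞-category $\mathbf C$ together with a coherent equivalence $\mathcal C\to w\mathbf C$.

### 2.2. Stability

A *commuting square* $\mathfrak S$ consists of four morphisms and a path between the two composites. For each object $w$, the associator yields commuting squares of spaces $\mathcal C(w,\mathfrak S)$ and $\mathcal C(\mathfrak S,w)$. We call $\mathfrak S$ a *pullback* if every $\mathcal C(w,\mathfrak S)$ is a homotopy pullback, and a *pushout* if every $\mathcal C(\mathfrak S,w)$ is one [Che25, §3.2].

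A family of morphisms $Q_i\to Q$ is a *coproduct* if it induces equivalences $\mathcal C(Q,w)\to\prod_i\mathcal C(Q_i,w)$. We then write $Q=\bigoplus_iQ_i$.

A wild functor $T$ acts on commuting squares by means of its compositor.

**Lemma 2.2.1** (Transfer of squares). *A coherent wild functor $T:\mathcal C\to\mathcal C'$ induces maps of commuting squares*

$$\mathcal C(w,\mathfrak S)\to\mathcal C'(Tw,T\mathfrak S),\qquad \mathcal C(\mathfrak S,w)\to\mathcal C'(T\mathfrak S,Tw).$$

*Proof.* The compositor fills the four side faces of each cube. The cube commutes by the associativity axiom, applied to each of the two composites in $\mathfrak S$, and by naturality of the compositor in the path of $\mathfrak S$. ∎

**Definition 2.2.2** (Stable wild categories). A *stable wild category* is a univalent 2-coherent wild category such that:

- there is an object $0$ with every $\mathcal C(0,x)$ and $\mathcal C(x,0)$ contractible;
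- every cospan $Q\to y\leftarrow 0$ has a pullback, its *fiber square*;
- every span $0\leftarrow F\to Q$ has a pushout, its *cofiber square*;
- a commuting square with sides $F\to Q\to y$ and $F\to0\to y$ is a pullback if and only if it is a pushout.

The composite $w\to 0\to y$ is the *zero morphism*, and it is the base point of $\mathcal C(w,y)$. A morphism in its component $\mathcal C(w,y)_0$ is *null*. We write $\Omega y$ for the fiber of $0\to y$ and $\Sigma y$ for the cofiber of $y\to0$.

**Proposition 2.2.3** (Limits in families). *In a univalent 2-coherent wild category, the space of pullbacks of a given cospan is empty or contractible. The same holds for pushouts and coproducts.*

*Proof.* For pullbacks this is [Che25, §3.3], and pushouts are dual. Given one coproduct $Q$, the cocones with vertex $Q'$ correspond to morphisms $Q\to Q'$. Such a cocone is a coproduct exactly when the morphism is invertible, and univalence gives the claim. ∎

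So fibers, cofibers and coproducts can be formed in families. The comparison morphisms between iterated coproducts are then defined in families too, and (U) turns them into homotopies.

From now on, $\mathcal C$ is a stable wild category with countable coproducts.

**Lemma 2.2.4** (Additivity).

1. *The category $h\mathcal C$ is additive, and its addition is induced by an operation on morphisms defined in families.*
2. *Every $\mathcal C(w,z)$ is equivalent to a loop space.*
3. *There are isomorphisms $\pi_j\mathcal C(w,z)\cong[w,\Omega^jz]$ of local systems of groups in $w$.*

*Proof.* The commuting squares on $0\to z\leftarrow0$ with source $w$ form the loop space of $\mathcal C(w,z)$. This gives equivalences

$$\psi:\Omega\,\mathcal C(w,z)\to\mathcal C(w,\Omega z)$$

in families, which on components are natural in $w$. The cofiber square of $z\to0$ is a pullback, so $z\cong\Omega\Sigma z$ in families. This proves 2.

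It also gives $[w,z]$ a group structure, natural in $w$ and induced by concatenation of loops. Dually there is a group structure natural in $z$. Since binary coproducts exist, the Eckmann–Hilton argument shows that the two structures agree and are abelian. Hence composition is bilinear, which proves 1.

The same argument shows that $\psi$ is additive on components. So the loop $\psi^{-1}(0)$ lies in the trivial component. Translating by it makes $\psi$ pointed without changing its effect on components. Iteration proves 3. ∎

### 2.3. Slices

Fix an object $y$. The *slice* $\mathcal D=\mathcal C/y$ has objects $x=(Q,f)$ with $f:Q\to y$. Its hom-space $\mathcal D(x,x')$ is the fiber over $f$ of the map

$$f'\circ-:\mathcal C(Q,Q')\to\mathcal C(Q,y).$$

Composition is defined using $\alpha$, and identities using $\rho$. The pentagon and the triangles supply the associator and unitors.

The category $h\mathcal D$ is the homotopy category of the pseudo-slice of $h_2\mathcal C$. In particular, a morphism of $\mathcal D$ is invertible exactly when its underlying morphism is. By path induction, a path $x=x'$ amounts to a path $Q=Q'$ with a lift of the associated morphism to $\mathcal D$. Hence $\mathcal D$ is univalent.

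Since fibers commute with products, a cocone in $\mathcal D$ is a coproduct if its underlying cocone is one. So $\mathcal D$ has countable coproducts, computed in $\mathcal C$.

Put $Zw=(w,0)$. This defines a functor $h\mathcal C\to h\mathcal D$, because $h_2\mathcal C$ has exactly one 2-cell between any two morphisms to $0$. For $x=(Q,f)$, let $k:Fx\to Q$ be the fiber of $f$.

**Lemma 2.3.1** (The fiber functor).

1. *There are equivalences $\mathcal C(w,Fx)\simeq\mathcal D(Zw,x)$ in families. They make $F:h\mathcal D\to h\mathcal C$ right adjoint to $Z$, with counit lying over $k$.*
2. *If $f$ is null, there is a split exact sequence in $h\mathcal C$, natural in such $x$,*
$$0\to\Omega y\to Fx\xrightarrow{\;k\;}Q\to0.$$

*Proof.* Since $\mathcal C(w,0)$ is contractible, $\mathcal D(Zw,x)$ is the space of commuting squares on $Q\to y\leftarrow 0$ with source $w$. The fiber square is therefore a morphism $ZFx\to x$. Its universal property says that sending $u:w\to Fx$ to the composite $Zw\to ZFx\to x$ is an equivalence. This proves 1.

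The object $Z0$ is initial and $FZ0=\Omega y$, which gives the natural maps in 2. If $f$ is null, then $f\circ-:\mathcal C(w,Q)\to\mathcal C(w,y)$ is null-homotopic. Its fiber $\mathcal C(w,Fx)$ is then the product of $\mathcal C(w,Q)$ and $\Omega\,\mathcal C(w,y)$. The two maps in 2 induce the inclusion of the second factor and the projection to the first. So the sequence is exact after applying any $[w,-]$, and hence splits. ∎

## 3. A Yoneda Lemma Without Naturality

### 3.1. Infinite sums are negligible

**Definition 3.1.1** (Negligible maps). A map of connected spaces is *negligible* if it induces the same morphism of singular chains as a constant map, in the derived category of $\mathbb Z$.

A composite of two maps that vanish on reduced integral homology is negligible. Indeed, every complex of abelian groups is quasi-isomorphic to its homology, and $\mathrm{Ext}^2_{\mathbb Z}=0$.

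**Lemma 3.1.2.** *Let $n:Y\to Y'$ be negligible, and let $L$ be a local system on a space $W$. Then the map*

$$(\mathrm{id}\times n)^*:H^*(W\times Y';L)\to H^*(W\times Y;L)$$

*is unchanged if $n$ is replaced by a constant map.*

*Proof.* We have $C^*(W\times Y;L)\simeq\mathrm{RHom}(C_*Y,C^*(W;L))$, naturally in $Y$. ∎

Call an object $x_*$ *repetitive* if $x_*\cong\bigoplus_{\mathbb N}x_*$. Its component $X$ in the space of objects is then closed under nonempty countable coproducts. A map $q:I\to J$ of nonempty countable sets with infinite fibers induces

$$q_!:X^I\to X^J,\qquad (q_!x)_j=\bigoplus_{q(i)=j}x_i.$$

**Proposition 3.1.3** (The swindle). *Let $X$ be the component of a repetitive object $x_*$ in a univalent wild category $\mathcal K$ with countable coproducts. Then $s(x)=x\oplus x_*$ is negligible, and so is every $q_!$.*

*Proof.* Put $\tau x=\bigoplus_{\mathbb N}x$. By (U) there are homotopies

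$$s\circ s\simeq s,\qquad x_*\oplus x\simeq s(x),\qquad x\oplus\tau x\simeq\tau x.$$

We first show, by induction on $d>0$, that $s_*=0$ on $H_d(X)$ with coefficients in a field. Since $s_*$ is idempotent, it suffices to consider a class $a$ with $a=s_*a$. Its diagonal is fixed by $s_*\otimes s_*$, so by the inductive hypothesis it equals $a\otimes1+1\otimes a$. The last two homotopies then give

$$\tau_*a=s_*a+s_*\tau_*a.$$

Applying $s_*$ shows that $a=0$.

Thus the mapping telescope of $s$ is acyclic over every field, and hence over $\mathbb Z$. Its integral homology is the image of the idempotent $s_*$. So $s$ vanishes on reduced integral homology, and $s\simeq s\circ s$ is negligible.

Next consider the sum $X^{\mathbb N}\to X$, and fix $d>0$. Partitioning $\mathbb N$ into $d+1$ infinite sets factors this map through the sum $X^{d+1}\to X$. The $(d+1)$-fold smash power of $X$ has no reduced homology in degrees at most $d$. Hence $H_d(X^{d+1};\mathbb Z)$ is generated by the images of the subspaces on which one coordinate is $x_*$. On each of these the sum factors through $s$. So $X^{\mathbb N}\to X$ vanishes on reduced homology.

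Applying this to the product category $\mathcal K^J$ shows that $q_!$ vanishes on reduced homology. Finally, $q$ is a composite of two maps with infinite fibers, so $q_!$ is negligible. ∎

### 3.2. Probes

Fix a map $p:\mathbb N\to\mathbb N$ with infinite fibers such that $p(0)=0$ and $p(i)<i$ for $i>0$. For example, let $p(i)$ be the 2-adic valuation of $i$ when $i>0$.

**Definition 3.2.1** (The probe of a repetitive object). Let $P$ be a repetitive object of $\mathcal C$, and let $X_0\subseteq\mathcal C_0$ be its component. Define $B$ to be the mapping telescope of

$$X_0^{\mathbb N}\xrightarrow{\,p_!\,}X_0^{\mathbb N}\xrightarrow{\,p_!\,}\cdots.$$

On each term we have the total sum $X_0^{\mathbb N}\to X_0$. By (U), the canonical isomorphisms

$$c:\bigoplus_iQ_i\to\bigoplus_j(p_!Q)_j$$

glue these to a map $B\to X_0$. We write this map as $b\mapsto P_b$ and call it the *probe* of $P$.

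The space $B$ is small, since $X_0$ is connected and has a small loop space.

Say that $P$ *absorbs* $w$ if $P\oplus w\cong P$. Until the end of §3.3, fix $y$ such that $P$ absorbs $\Omega y$, and put $\mathcal D=\mathcal C/y$.

The object $x_*=ZP$ of $\mathcal D$ is repetitive. Its component $X$ consists of the pairs $(Q,f)$ with $Q\cong P$ and $f$ null. Put

$$G=\sum_{b:B}\mathcal C(P_b,y)_0\;=\;B\times_{X_0}X.$$

Pulling back the telescope exhibits $G$ as the telescope of a self-map $\sigma$ of $Y=X_0^{\mathbb N}\times_{X_0}X$.

A point of $Y$ has a *total object* $x=(\bigoplus_iQ_i,f)$. It also has *pieces* $x_i=(Q_i,f\iota_i)$, with injections $\iota_i:x_i\to x$. We use primes for the corresponding data at its image under $\sigma$. The map $G\to X$ is glued from the total objects along a family of isomorphisms $\gamma:x\to x'$ lying over $c$.

**Lemma 3.2.2.**

1. *The pieces define an equivalence $Y\simeq X^{\mathbb N}$.*
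2. *There are families of morphisms $\nu_i:x_i\to x'_{p(i)}$ with $\iota'_{p(i)}\nu_i=\gamma\iota_i$ in $h\mathcal D$.*
3. *Under the equivalence in 1, the map $\sigma$ is homotopic to $p_!$, by a homotopy that takes the $\nu_i$ to the coproduct injections.*
4. *The space $G$ is acyclic.*

*Proof.* Part 1 is the universal property of $\bigoplus_iQ_i$, since $f$ is null exactly when every $f\iota_i$ is.

For 2, start with the injection $\nu_i:Q_i\to(p_!Q)_{p(i)}$ in $\mathcal C$. The definition of $c$ provides a path $\iota'_{p(i)}\nu_i=c\iota_i$. Lift $\nu_i$ to $\mathcal D$ using the path

$$(f'\iota'_{p(i)})\nu_i=f'(\iota'_{p(i)}\nu_i)=f'(c\iota_i)=(f'c)\iota_i=f\iota_i,$$

whose last step comes from $\gamma$. The required equation then holds by the definition of composition in $\mathcal D$.

The $\nu_i$ with $p(i)=j$ form a coproduct in $\mathcal C$, and hence in $\mathcal D$. So (U) gives 3. Part 4 follows from 3 and Proposition 3.1.3. ∎

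### 3.3. A vanishing theorem

Let $M:h\mathcal C^{\mathrm{op}}\to\mathrm{Ab}$ be an additive functor that takes countable coproducts to products. Put $L(x)=M(Fx)$. This defines a local system on $X$, and we also write $L$ for its pullback to $G$.

A family of morphisms in $\mathcal D$ induces a map of local systems in the opposite direction. By Lemma 2.3.1 there is a natural exact sequence

$$0\to M(Q)\to L(Q,f)\to M(\Omega y)\to0.\tag{1}$$

For a map $e:X\to X$, define an endomorphism $e^\sharp$ of $H^*(X;L)$ as follows. First pull back along $x\mapsto x\oplus e(x)$. Then apply the map $L(x\oplus e(x))\to L(x)$ induced by the first injection $\mathrm{in}_1$.

**Lemma 3.3.1** (The shear). *If $e$ is constant, then $e^\sharp=0$.*

*Proof.* For $x$ in $X$ we have $Fx\cong P\oplus\Omega y\cong P$, so $ZF$ maps $X$ to itself. We first show that $(ZF)^\sharp=0$.

Put $r(x)=x\oplus ZFx$. There are two families of morphisms $Fx\to Fr(x)$:

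$$u_1=F(\mathrm{in}_1),\qquad u_2=\text{the adjunct of }\mathrm{in}_2.$$

Let $\theta:r(x)\to r(x)$ restrict to $\mathrm{in}_1$ on $x$, and to the adjunct of $u_1+u_2$ on $ZFx$. By Lemmas 2.2.4 and 2.3.1, $\theta$ is defined in families, and

$$F\theta\circ u_2=u_1+u_2.$$

The underlying endomorphism of $Q\oplus Fx$ has matrix $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, so $\theta$ is invertible.

By (U), $\theta$ is a homotopy from $r$ to itself. Therefore $(F\theta)^*r^*\xi=r^*\xi$ for every $\xi\in H^*(X;L)$. Applying $u_2^*$ and using additivity of $M$ gives

$$u_1^*r^*\xi+u_2^*r^*\xi=u_2^*r^*\xi.$$

Hence $(ZF)^\sharp\xi=u_1^*r^*\xi=0$.

Now let $e$ be constant at $x_*$. The map $s\circ ZF$ is negligible by Proposition 3.1.3. Lemma 3.1.2, followed by restriction to the diagonal of $X\times X$, gives $e^\sharp=(s\circ ZF)^\sharp$. By associativity of coproducts,

$$(s\circ ZF)^\sharp=(ZF)^\sharp\circ e^\sharp=0.\qquad∎$$

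**Theorem 3.3.2** (Vanishing). *$H^d(G;L)=0$ for all $d\ge0$.*

*Proof.* Model $G$ as a CW complex, exhausted by the finite telescopes $G_0\subseteq G_1\subseteq\cdots$. Each $G_n$ deformation retracts onto its last copy of $Y$. Let $L_n$ be the local system on $G_n$ that extends $L(x_0)$ on that copy.

The morphisms $\iota_0$ and $\nu_0$ induce maps

$$L|_{G_n}\to L_n,\qquad L_{n+1}|_{G_n}\to L_n.$$

These are compatible by Lemma 3.2.2(2).

Consider a point of the last copy of $Y$ in $G_n$, with pieces $x_i$. There $L_{n+m}$ has the value $L(\bigoplus_{i\in J_m}x_i)$, where $J_m=\{i\mid p^m(i)=0\}$. The sets $J_m$ increase and exhaust $\mathbb N$. Since $M$ takes coproducts to products, sequence (1) shows that these values form a tower of surjections with limit $L(\bigoplus_ix_i)$.

On cellular cochains we therefore have

$$C^*(G;L)=\lim_nC^*(G_n;L_n),$$

with surjective transition maps. By the Milnor exact sequence, it suffices to show that the transition maps vanish on cohomology.

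By Lemma 3.2.2, each transition map is the endomorphism of $H^*(X^{\mathbb N};L(x_0))$ given by pullback along $p_!$, followed by restriction along $x_0\to(p_!x)_0$. Separating off the coordinate $0$, we factor $p_!$ as

$$X\times X^{\mathbb N\setminus0}\xrightarrow{\ \mathrm{id}\times q_!\ }X\times X\times X^{\mathbb N\setminus0}\xrightarrow{\ \oplus\times\mathrm{id}\ }X\times X^{\mathbb N\setminus0}.$$

Here $q:\mathbb N\setminus0\to\mathbb N$ is the restriction of $p$, which still has infinite fibers. By Proposition 3.1.3 and Lemma 3.1.2, we may replace $q_!$ by a constant map. The transition map then factors through $e^\sharp$ for a constant $e$, and so vanishes by Lemma 3.3.1. ∎

### 3.4. The Yoneda lemma

Call a wild functor between stable wild categories *exact* if it preserves the zero object and cofiber squares.

**Theorem 3.4.1** (Yoneda lemma without naturality). *Let $T:\mathcal C\to\mathcal C'$ be a wild functor between stable wild categories with countable coproducts. Suppose that $T$ is exact and preserves countable coproducts. If $P$ is repetitive and absorbs $\Omega y$, then for every $z$ the map*

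$$\mathcal C'(Ty,z)\longrightarrow\prod_{b:B}\big(\mathcal C(P_b,y)_0\to\mathcal C'(TP_b,z)\big),\qquad g\mapsto\big(f\mapsto g\circ Tf\big),$$

*is an equivalence.*

*Proof.* Write $\Gamma$ for the space of sections of a family over $G$, and $x=(Q,f)$ for the image in $X$ of a point of $G$. The target of the map is $\Gamma\,\mathcal C'(TQ,z)$.

We first show that the pointed family $V=\mathcal C'(TFx,z)$ has a contractible space of sections. By Lemma 2.2.4, its fibers are loop spaces and $\pi_jV=[TFx,\Omega^jz]$. Theorem 3.3.2 applies to $M=[T-,\Omega^jz]$ and gives

$$H^*(G;\pi_jV)=0\qquad(j\ge0).$$

The case $j=0$ shows that every section lies in the base components. Take the fiberwise Postnikov tower of these components. Its $j$-th layer has a space of sections with homotopy groups $H^{j-i}(G;\pi_jV)=0$. Thus every stage has a contractible space of sections, and so does the limit.

The fiber square of $f$ is a pushout, and $T$ preserves it. Mapping into $z$ and taking sections gives a homotopy pullback

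$$\begin{array}{ccc}\mathrm{Map}(G,\mathcal C'(Ty,z))&\longrightarrow&\Gamma\,\mathcal C'(TQ,z)\\ \downarrow&&\downarrow\\ \Gamma\,\mathcal C'(T0,z)&\longrightarrow&\Gamma\,V.\end{array}$$

Both lower corners are contractible, so the top map is an equivalence.

Finally, $G$ is acyclic, so its suspension is contractible. Since $\mathcal C'(Ty,z)$ is a loop space, its inclusion in the upper left corner as the constant maps is an equivalence. The composite of these two equivalences is the map in the statement. ∎

**Definition 3.4.2.** Define $\Phi:\mathcal C\to w(\mathcal S^B)$ by

$$\Phi y(b)=\mathcal C(P_b,y)_0,$$

acting on morphisms by composition. Its compositor is $\alpha$, and it preserves identities by $\lambda$.

The pseudofunctor axioms for $\Phi$ are the pentagon and the unit triangles, so $\Phi$ is coherent. If $\mathcal C=w\mathbf C$, then $\Phi$ is induced by an ∞-functor $\mathbf C\to\mathcal S^B$.

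**Corollary 3.4.3.** *If $P$ is repetitive and absorbs $\Omega y$, then $\Phi:\mathcal C(y,z)\to\mathrm{Map}(\Phi y,\Phi z)$ is an equivalence for all $z$.*

*Proof.* Take $T=\mathrm{id}$ in Theorem 3.4.1. That equivalence factors through $\mathrm{Map}(\Phi y,\Phi z)$, which is a union of components of its target. ∎

## 4. Enhancements

In this section $\mathcal C$ is a stable wild category with small coproducts.

### 4.1. Small subcategories

**Proposition 4.1.1** (Local enhancement). *Every small full subcategory $\mathcal A\subseteq\mathcal C$ has an enhancement $\mathbf A$. If $\mathcal A$ contains $0$ and is closed under fibers and cofibers, then $\mathbf A$ is stable, with the same fiber squares as $\mathcal A$.*

*Proof.* Let $P$ be a coproduct of countably many copies of $\Omega a$, for one $a$ in each isomorphism class of $\mathcal A$. Then $P$ is repetitive and absorbs each $\Omega a$.

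Let $\mathbf A\subseteq\mathcal S^B$ be the full subcategory on the objects equivalent to some $\Phi a$. By Corollary 3.4.3 and univalence, $\Phi:\mathcal A\to w\mathbf A$ is a coherent equivalence. By Lemma 2.2.1, it preserves and reflects pullbacks and pushouts. ∎

Any small set of objects lies in a small full subcategory closed under fibers and cofibers. Facts about stable ∞-categories that involve only a small set of objects therefore hold in $\mathcal C$. We need two of them:

- a morphism with zero fiber is invertible;
- a coproduct of fiber sequences is taken to an exact sequence by each $[a,-]$.

### 4.2. Existence

The following conditions are the usual ones for triangulated categories [Nee01, Kra01].

**Definition 4.2.1** (Well generated categories). We call $\mathcal C$ *well generated* if there are a regular cardinal $\kappa$ and a small full subcategory $\mathcal A$, closed under fibers, cofibers and $\kappa$-small coproducts, such that:

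- **(W1)** if $[a,z]=0$ for all $a\in\mathcal A$, then $z\cong0$;
- **(W2)** every morphism $a\to\bigoplus_{i\in I}z_i$ with $a\in\mathcal A$ factors in $h\mathcal C$ through a coproduct of morphisms $a_i\to z_i$, where $a_i\in\mathcal A$ and $i$ ranges over a $\kappa$-small subset of $I$.

We recall some facts from [HTT, §5.3.5, §5.5.1] and [HA, 1.1.3.6]. Let $\mathbf A$ be a small stable ∞-category with $\kappa$-small coproducts. The presheaves on $\mathbf A$ that take $\kappa$-small colimits to limits form a presentable stable ∞-category $\mathrm{Ind}_\kappa\mathbf A$. Every presentable stable ∞-category has this form.

The Yoneda embedding $\mathbf A\to\mathrm{Ind}_\kappa\mathbf A$ preserves $\kappa$-small colimits. Its values are $\kappa$-compact, and every object is a $\kappa$-filtered colimit of them. A functor from $\mathbf A$ to a cocomplete ∞-category that preserves $\kappa$-small colimits has a colimit-preserving left Kan extension to $\mathrm{Ind}_\kappa\mathbf A$.

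In particular, $w\,\mathrm{Ind}_\kappa\mathbf A$ is well generated. For (W2), observe that $\bigoplus_Iz_i$ is a $\kappa$-filtered colimit of the coproducts $\bigoplus_Ja_i$ in question.

**Theorem 4.2.2** (Existence). *Every well generated stable wild category has an enhancement by a presentable stable ∞-category.*

*Proof.* Take $\kappa$ and $\mathcal A$ as in Definition 4.2.1, and take $\Phi$ and $\mathbf A$ as in Proposition 4.1.1. Then $\mathbf A$ is stable and has $\kappa$-small coproducts.

Compose $\Phi$ with the restricted Yoneda ∞-functor from $\mathcal S^B$ to presheaves on $\mathbf A$. This gives a coherent wild functor $\Psi$, with $\Psi z=\mathrm{Map}(-,\Phi z)$. By Corollary 3.4.3 and the Yoneda lemma,

$$\Psi:\mathcal C(a,z)\xrightarrow{\ \simeq\ }\mathrm{Map}(\Psi a,\Psi z)\qquad(a\in\mathcal A).\tag{2}$$

*Step 1: $\Psi$ is an exact functor into $\mathbf C=\mathrm{Ind}_\kappa\mathbf A$.* By Corollary 3.4.3 and Lemma 2.2.1, the presheaf $\Psi z$ takes $\kappa$-small coproducts to products and cofiber squares to pullbacks. As $\mathbf A$ is stable, $\Psi z$ lies in $\mathbf C$.

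The objects $\Psi a$ are the representable presheaves, so (2) and Lemma 2.2.1 show that $\Psi$ preserves the zero object and fiber squares. It is therefore exact. By (W1), it reflects zero objects, and hence invertibility. It also preserves $\kappa$-small coproducts of objects of $\mathcal A$.

*Step 2: $\Psi$ preserves coproducts.* It suffices to show that the comparison

$$\chi:\bigoplus_I\Psi z_i\to\Psi\bigoplus_Iz_i$$

is bijective on each $[\Psi a,-]$. By (2) and (W2) in $\mathbf C$, every morphism $\Psi a\to\bigoplus_I\Psi z_i$ has the form

$$\xi=\Big(\bigoplus_J\Psi f_i\Big)\circ\Psi u,\qquad u:a\to\bigoplus_Ja_i,\quad f_i:a_i\to z_i,$$

with $J$ $\kappa$-small and $a_i\in\mathcal A$. Under (2), $\chi\xi$ corresponds to $(\bigoplus_Jf_i)\circ u$. So (W2) in $\mathcal C$ gives surjectivity.

Suppose that $\chi\xi=0$. Then $u$ lifts to the coproduct of the fibers of the $f_i$. Applying (W2) to this lift, we write $u=(\bigoplus g_i)\circ u'$, where $g_i:a_i'\to a_i$ are morphisms of $\mathcal A$ with $f_ig_i=0$. Hence

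$$\xi=\Big(\bigoplus\Psi(f_ig_i)\Big)\circ\Psi u'=0.$$

*Step 3: $\Psi$ is an equivalence.* Let $\mathcal L$ consist of the objects $l$ such that $\Psi$ is an equivalence on $\mathcal C(l,z)$ for all $z$. It contains $\mathcal A$ by (2). It is closed under coproducts by Step 2, and under cofibers by Step 1 and Lemma 2.2.1.

The essential image of $\mathcal L$ thus contains $\mathbf A$ and is closed under coproducts and cofibers. So it is all of $\mathbf C$.

Given any $y$, choose $l\in\mathcal L$ and an equivalence $\Psi l\to\Psi y$. It comes from a morphism $l\to y$, which is invertible by Step 1. Hence $y\in\mathcal L$. We have shown that $\Psi$ is essentially surjective and an equivalence on hom-spaces. By univalence, it is an equivalence on objects. ∎

### 4.3. Uniqueness

**Theorem 4.3.1** (Embedding in families). *Let $\mathcal C$ be well generated by $\mathcal A$, and let $P$ be a repetitive object that absorbs every object of $\mathcal A$. Then $\Phi$ is an equivalence on all hom-spaces. In particular, every presentable stable ∞-category is a full subcategory of $\mathcal S^B$ for some small space $B$.*

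*Proof.* By Theorem 4.2.2 we may assume that $\mathcal C=w\mathbf C$ with $\mathbf C=\mathrm{Ind}_\kappa\mathbf A$. Then $\Phi$ is an ∞-functor.

Let $\mathbf Q\subseteq\mathbf C$ consist of the objects $q$ such that $P$ absorbs $\Omega q$. These are summands of $\Sigma P$, so $\mathbf Q$ is small. It contains $\mathbf A$ and $\Sigma P$, and it is closed under finite coproducts. So for any $y$, the ∞-category $\mathbf Q_{/y}$ is sifted.

For every $q'\in\mathbf Q$ we have

$$\operatorname*{colim}_{q\in\mathbf Q_{/y}}\mathrm{Map}(q',q)\simeq\mathrm{Map}(q',y).\tag{3}$$

Taking $q'\in\mathbf A$ shows that $y=\operatorname{colim}q$ in presheaves on $\mathbf A$, and hence in $\mathbf C$.

Now take $q'=\Sigma P_b$, and note that $\mathrm{Map}(\Sigma P_b,-)$ is the loop space of $\Phi(-)(b)$. The loop functor on pointed connected spaces is conservative and preserves sifted colimits [HA, 5.2.6.18]. So (3) gives $\Phi y=\operatorname{colim}\Phi q$.

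By Corollary 3.4.3,

$$\mathrm{Map}(y,z)\simeq\lim_q\mathrm{Map}(q,z)\simeq\lim_q\mathrm{Map}(\Phi q,\Phi z)\simeq\mathrm{Map}(\Phi y,\Phi z).\qquad∎$$

**Corollary 4.3.2** (Uniqueness). *Let $\mathbf C$ be a presentable stable ∞-category and $\mathbf C'$ any ∞-category. Let $T:w\mathbf C\to w\mathbf C'$ be an equivalence of wild categories, not necessarily coherent. Then there is an equivalence of ∞-categories $\mathbf C\simeq\mathbf C'$ that agrees with $T$ on objects and morphisms. In particular, the enhancement in Theorem 4.2.2 is unique up to equivalence.*

*Proof.* Choose $P$ as in Theorem 4.3.1. The object $T0$ is a zero object of $\mathbf C'$, so there is an ∞-functor $\Phi':\mathbf C'\to\mathcal S^B$ with

$$\Phi'z(b)=\mathrm{Map}(TP_b,z)_0.$$

The action of $T$ on morphisms gives equivalences $\Phi y\simeq\Phi'Ty$ in families. Under these, the compositor of $T$ identifies the actions of $\Phi$ and $\Phi'T$ on hom-spaces.

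So $\Phi'$ is fully faithful and has the same essential image as $\Phi$. The required equivalence is $\Phi'^{-1}\Phi$. ∎

### 4.4. Functors

**Theorem 4.4.1** (Lifting of functors). *Let $\mathbf C$ and $\mathbf C'$ be presentable stable ∞-categories. Let $T:w\mathbf C\to w\mathbf C'$ be a coherent wild functor that is exact and preserves small coproducts.*

*Then there are a colimit-preserving ∞-functor $\widehat T$ and a family of equivalences $\widehat Ty\to Ty$. These are natural in families of morphisms and pseudonatural on $h_2$. Up to equivalence, $\widehat T$ is the only colimit-preserving ∞-functor that agrees with $T$ on the space of objects.*

*Proof.* Write $\mathbf C=\mathrm{Ind}_\kappa\mathbf A$, and choose a repetitive $P$ that absorbs the objects of $\mathbf A$. The map $b\mapsto TP_b$ is a map from $B$ to the core of $\mathbf C'$. It extends to a colimit-preserving ∞-functor $\Lambda:\mathcal S^B\to\mathbf C'$, with right adjoint

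$$Rz=(\mathrm{Map}(TP_b,z))_{b:B}.$$

Put $\widetilde T=\Lambda\Phi$.

The action of $T$ on morphisms gives maps $\eta_y:\Phi y\to RTy$. The compositor of $T$ makes them natural, and its coherence makes them pseudonatural. Their adjuncts $\varepsilon_y:\widetilde Ty\to Ty$ have the same properties. In particular, $\varepsilon$ takes each commuting square of $\mathbf C$ to a commuting cube of $\mathbf C'$.

The map $\mathrm{Map}(Ty,z)\to\mathrm{Map}(\widetilde Ty,z)$ induced by $\varepsilon_y$ is the map of Theorem 3.4.1. So $\varepsilon_y$ is invertible for $y\in\mathbf A$. It follows that $\widetilde T|_{\mathbf A}$ preserves $\kappa$-small coproducts and cofiber squares.

The left Kan extension $\widehat T$ of $\widetilde T|_{\mathbf A}$ therefore preserves colimits. Consider the composite

$$\widehat Ty\to\widetilde Ty\xrightarrow{\ \varepsilon_y\ }Ty.$$

The objects at which it is invertible include $\mathbf A$ and are closed under coproducts and cofibers. So it is invertible everywhere.

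For uniqueness, observe that $\widehat T$ was built from the map $b\mapsto TP_b$ alone. If $T$ comes from a colimit-preserving ∞-functor, then $\eta$ and $\varepsilon$ are natural transformations of ∞-functors. That ∞-functor is then equivalent to $\widehat T$. ∎

## 5. The Type of Stable ∞-Categories

### 5.1. Splitting an idempotent

We now make a definition inside homotopy type theory, with universes $\mathcal U_0:\mathcal U_1$. Let $\mathrm{Wild}$ be the type of 2-coherent wild categories whose objects and hom-types lie in $\mathcal U_1$.

An object $a$ is *compact* if $[a,-]$ preserves coproducts indexed by sets in $\mathcal U_0$. Let $X_0(\mathcal C)$ consist of the objects that are merely a coproduct of a family $(a_t)_{(t,n):S\times\mathbb N}$. Here $S$ is a set in $\mathcal U_0$, and the $a_t$ represent each isomorphism class of compact objects exactly once.

Let $W\subseteq\mathrm{Wild}$ be the subtype of those $\mathcal C$ such that:

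- $\mathcal C$ is locally $\mathcal U_0$-small and stable, and has coproducts indexed by sets in $\mathcal U_0$;
- the compact objects satisfy Definition 4.2.1 with $\kappa=\omega$;
- $X_0(\mathcal C)$ is closed under $\mathbb N$-indexed coproducts.

These conditions are propositions, by Proposition 2.2.3. In the simplicial model the last one is automatic. There $X_0(\mathcal C)$ is the component of a repetitive object that absorbs all compact objects.

Definitions 3.2.1 and 3.4.2 can be made in type theory starting from $X_0(\mathcal C)$. They use only coproducts, univalence and a sequential colimit.

**Definition 5.1.1.** For $\mathcal C:W$, let $E\mathcal C:\mathrm{Wild}$ have the same objects as $\mathcal C$, and hom-types

$$E\mathcal C(y,z)=\prod_{b:B}\big(\Phi y(b)\to\Phi z(b)\big).$$

Composition is that of functions, and all laws and coherators are trivial. Define

$$\mathrm{Stab}\;:\equiv\;\sum_{\mathcal C_\bullet:\mathbb N\to W}\ \prod_{n:\mathbb N}\big(E\,\mathcal C_{n+1}=_{\mathrm{Wild}}\mathcal C_n\big).$$

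This is the sequential limit that Shulman uses to split idempotents [Shu16]. Its definition needs no axioms beyond those of [HoTT].

**Theorem 5.1.2** (Classification). *In the simplicial model, the space $K$ of compactly generated stable ∞-categories is a retract of $W$, with associated idempotent $E$. Moreover, $\mathrm{Stab}\simeq K$.*

*Proof.* Taking underlying wild categories gives a map $w:K\to W$.

In the other direction, send $\mathcal C$ to the essential image $r\mathcal C$ of $\Phi$ in $\mathcal S^B$. The space $B$ and the union of components of the core of $\mathcal S^B$ met by $\Phi$ are both constructed in families. So $r$ is a map of spaces.

By Theorem 4.3.1, $r\mathcal C$ is an enhancement of $\mathcal C$. By Corollary 4.3.2, it is equivalent to the enhancement $\mathrm{Ind}_\omega\mathbf A$ of Theorem 4.2.2. Hence $r$ takes values in $K$.

The map $\Phi$ identifies $\mathcal C_0$ with the core of $r\mathcal C$. Examples 2.1.3 then gives $w\circ r\simeq E$.

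For $\mathbf C$ in $K$, the ∞-functor $\Phi:\mathbf C\to rw\mathbf C$ is an equivalence. It is natural in equivalences of $\mathbf C$, since the probe is constructed in families. So $r\circ w\simeq\mathrm{id}_K$.

Finally, $W$ is a union of components of $\mathrm{Wild}$, so $\mathrm{Stab}$ is the limit of the tower of copies of $W$ along $wr$. This tower is interleaved with the tower of copies of $K$ along $rw\simeq\mathrm{id}$, whose limit is $K$. ∎

Passing to compact objects identifies $K$ with the space of small idempotent complete stable ∞-categories. So $\mathrm{Stab}$ classifies these as well.

## 6. Discussion

We have shown that presentable stable ∞-categories can be specified without any coherence law beyond the pentagon, provided that their objects are allowed to form a space. Any wild category satisfying Definitions 2.2.2 and 4.2.1 may thus be treated as an ∞-category, at least in the simplicial model.

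The result has three limitations. First, we use the given triangle and pentagon coherators but do not claim that the enhancement has the same ones. This parallels the situation for idempotents, and it is the reason that Section 5 produces a retraction.

Second, infinite coproducts are essential to our proof. Without a generation hypothesis we obtain enhancements only of small subcategories. We do not know what happens for stable wild categories with only finite coproducts.

Third, the proofs use choice and the convergence of Postnikov towers. Theorem 5.1.2 is a statement about the interpretation of a type, and it does not give a construction of semisimplicial types. It would be interesting to know whether Theorem 3.4.1, whose statement is entirely type theoretic, can be proved in homotopy type theory itself.
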